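\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[letterpaper,margin=1.2in]{geometry}
\newtheorem{THM}{Theorem}
\newtheorem{LE}[THM]{Lemma}
\newtheorem{PR}[THM]{Proposition}
\newtheorem{CN}[THM]{Conjecture}
\newtheorem{RE}[THM]{Remark}
\newtheorem{DE}[THM]{Definition}
\newcounter{claim_nb}[THM]
\newtheorem{CLM}[claim_nb]{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\tr}{\triangle}
\newcommand{\cuboid}[1]{\mathrm{cuboid}(#1)}

\title{The max-flow min-cut property for cuboids of resistant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $0-1$ points is \emph{resistant} if all of its induced clutters have pairwise disjoint members. The cuboids of these sets are ideal, and infinitely many of them are minimally non-packing. We determine which of them have the max-flow min-cut property, and thereby prove the Conforti--Cornu\'ejols Conjecture for the class. We also show that every non-polar resistant set contains exactly half of the hypercube, which completes the classification of resistant strictly non-polar sets begun by Abdi, Cornu\'ejols and Lee. The proof reduces every weighted packing problem to a single packing of value two, and solves that one by embedding a projective geometry. It yields half-integral optimal packings for all resistant sets and all weights.
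\end{abstract}

\section{Introduction}

A \emph{clutter} $\mathcal{C}$ is a family of pairwise incomparable subsets, its \emph{members}, of a finite ground set $V$. A \emph{cover} is a set meeting all members. For $w\in\mathbb{Z}^V_+$, let $\tau_w$ be the least weight of a cover. A \emph{$w$-packing} is a feasible solution to
\[
\max\Big\{\mathbf{1}^\top y \;:\; \textstyle\sum(y_C:v\in C\in\mathcal{C})\leq w_v\ \ \forall v\in V,\ \ y\geq\mathbf{0}\Big\},
\]
and its \emph{value} is $\mathbf{1}^\top y$. The clutter is \emph{ideal} if a $w$-packing of value $\tau_w$ exists for every $w$. It has the \emph{max-flow min-cut (MFMC) property} if this packing can always be chosen integral. It has the \emph{packing property} if an integral one exists for all $w\in\{0,1,\infty\}^V$, that is, for every minor with unit weights. A central open problem of the area asserts that the last two properties coincide.

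\begin{CN}[Conforti and Cornu\'ejols~\cite{CC}]\label{CC}
The packing property implies the MFMC property.
\end{CN}

Seymour's theorem on binary clutters~\cite{Seymour77} verifies this conjecture for one large class. Here we treat a class of a geometric nature.

We identify the points of $\{0,1\}^n$ with the subsets of $[n]$. Given $S\subseteq\{0,1\}^n$, the points of $S$ are \emph{feasible} and the others are \emph{infeasible}. The clutter $\cuboid{S}$ has ground set $[2n]$, and one member $\{2c-1:c\in p\}\cup\{2c:c\notin p\}$ for each $p\in S$. A \emph{restriction} of $S$ is obtained by fixing some coordinates and then dropping them. Two sets are \emph{isomorphic} if they differ by permuting and complementing coordinates. We write $\bar x:=[n]-x$, and call $x,\bar x$ \emph{antipodal}.

The set $S$ is \emph{polar} if its points agree on a coordinate or two of them are antipodal. It is \emph{strictly polar} if all its restrictions are polar. It is \emph{strictly non-polar} if it is not polar but all its proper restrictions are~\cite{ACGL}. The \emph{induced clutter at $x$} consists of the minimal sets $C$ such that $x\tr C\in S$. We call these sets the \emph{members at $x$}.

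\begin{DE}[\cite{ACL}]
$S$ is \emph{resistant} if, for every $x\in\{0,1\}^n$, the members at $x$ are pairwise disjoint.
\end{DE}

For instance, $S$ is resistant whenever every infeasible point has at most two infeasible neighbours in the hypercube, a class studied in~\cite{CL}. Further examples come from the sets
\[
A^*:=(A\times\{0\})\cup\big((\{0,1\}^m-A)\times\{1\}\big),\qquad A\subseteq\{0,1\}^m.
\]
Let $R_{k,1}:=\{\mathbf{0}^{k+1},\mathbf{1}^{k+1}\}^*$ for $k\geq1$, and let
\[
R_5:=\{0000,1000,1100,1110,1111,0111,0011,0001\}^*.
\]
These sets are resistant and non-polar, and the cuboid of $R_{1,1}$ is the clutter $Q_6$ of triangles of $K_4$.

Abdi, Cornu\'ejols and Lee~\cite{ACL} proved that the cuboid of a resistant set is ideal, and that it has the packing property exactly when the set is strictly polar. They also proved the following.

\begin{THM}[\cite{ACL}]\label{ACL}
Up to isomorphism, the resistant strictly non-polar sets $S\subseteq\{0,1\}^n$ with $|S|=2^{n-1}$ are $R_5$ and $R_{k,1}$, $k\geq1$.
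\end{THM}

This work leaves two questions open. First, \emph{when does the cuboid of a resistant set have the MFMC property?} It is shown in~\cite{ACL} that replicating one element preserves the packing property of such a cuboid. However, the class is not closed under replication, so this step cannot be iterated to reach arbitrary weights. Abdi and Cornu\'ejols~\cite{AC} later obtained the MFMC property for the much smaller class of $\pm1$-resistant sets, by means of a structure theorem. Secondly, \emph{can the hypothesis $|S|=2^{n-1}$ be removed from Theorem~\ref{ACL}?} We answer both questions.

\begin{THM}\label{half}
Let $S\subseteq\{0,1\}^n$ be resistant and non-polar. Then $S$ contains exactly one point from each antipodal pair. In particular, $|S|=2^{n-1}$.
\end{THM}

\begin{THM}\label{main}
For a nonempty resistant set $S$, the following statements are equivalent:
\begin{enumerate}
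\item $\cuboid{S}$ has the MFMC property,
\item $\cuboid{S}$ has the packing property,
\item $S$ is strictly polar,
\item no restriction of $S$ is isomorphic to $R_5$ or to $R_{k,1}$ for some $k\geq 1$.
\end{enumerate}
\end{THM}

Thus Conjecture~\ref{CC} holds for this class, though it remains open in general. When the MFMC property fails, it fails by as little as possible.

\begin{THM}\label{halfint}
Let $S\subseteq\{0,1\}^n$ be nonempty and resistant, and let $w\in\mathbb{Z}_+^{2n}$. Then $\cuboid{S}$ has an integral $w$-packing of value at least $\tau_w-1$. It also has a $\frac12$-integral $w$-packing of value $\tau_w$ with at most four non-integral entries.
\end{THM}

\paragraph{The method.} For Theorem~\ref{halfint}, we borrow the idea of embedding a projective geometry from Abdi, Cornu\'ejols, Huynh and Lee~\cite{ACHL}. They delete elements until every element lies in a minimum cover, read the resulting clutter as a set of points that do not agree on a coordinate, and find the cocycle space of a small projective geometry among these points. This produces packings of value two. We lower weights instead of deleting elements. An exchange argument then shows that a packing of \emph{any} value is obstructed by at most one problem of value two, and we solve that problem by embedding $PG(1,2)$. Such an embedding is the $Q_6$ property, which Cornu\'ejols, Guenin and Margot~\cite{CGM} established for ideal minimally non-packing clutters with covering number two. Apart from Theorem~\ref{ACL}, which is used only for statement~(4) of Theorem~\ref{main}, our proofs are self-contained.

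\subsection{Paper outline}

\begin{center}
\begin{tabular}{|m{0.5cm}|m{12.5cm}|}
\hline
\S\ref{sec:local} & We describe how the members change as we move through infeasible points.\\ \hline
\S\ref{sec:antipodal} & We prove Theorem~\ref{half}.\\ \hline
\S\ref{sec:embed} & We deduce that every non-polar resistant set embeds $PG(1,2)$.\\ \hline
\S\ref{sec:weights} & We reduce arbitrary weights to packings of value two, and prove Theorems~\ref{main} and~\ref{halfint}.\\ \hline
\end{tabular}
\end{center}

\section{Moving through infeasible points}\label{sec:local}

In this section, we develop the local tools. Throughout, $S$ is resistant. Restrictions of $S$ are resistant too, because the members at a point of a restriction are the original members that avoid the fixed coordinates.

Let $x$ be infeasible, with members $C_1,\ldots,C_t$. A set $R\subseteq[n]$ is \emph{free at $x$} if it contains no member. In that case $x\tr R'$ is infeasible for all $R'\subseteq R$. A coordinate $c$ \emph{joins $i$ at $x$} if $\{c\}$ is free, $c\notin C_i$, and $x\tr C_i\tr\{c\}$ is infeasible. Let $J_i$ be the set of coordinates that join $i$. We abbreviate $x\tr\{c\}$ to $x\tr c$.

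The next lemma is in the spirit of the propagation lemmas of~\cite{ACL}.

\begin{LE}\label{move}
Let $R$ be free at $x$. Then the following statements hold:
\begin{enumerate}
\item The members at $x\tr R$ are the $t$ sets $(C_i-R)\cup(J_i\cap R)$, which we again index by $i\in[t]$.
\item $J_1,\ldots,J_t$ are pairwise disjoint.
\item $x\tr(C_i\cup R)$ is feasible if, and only if, $R\cap J_i=\emptyset$.
\item A coordinate $c\in R$ joins $i$ at $x\tr R$ if, and only if, $c\in C_i$.
\item If $d\notin R$ and $R\cup\{d\}$ is free at $x$, then $d$ joins $i$ at $x\tr R$ if, and only if, $d\in J_i$.
\end{enumerate}
\end{LE}
\begin{proof}
We may assume that $x=\emptyset$. Fix $i$, write $C:=C_i$, and let $\mathcal{A}:=\{A\subseteq R-C: C\cup A\in S\}$. Note that $\emptyset\in\mathcal{A}$, and that $C$ is the only member contained in $C\cup R$.

Take $P\subseteq R-C$, and consider the infeasible point $y:=P\cup(R\cap C)$. For each $A\in\mathcal{A}$, the set $y\tr(C\cup A)=(C-R)\cup(P\tr A)$ contains a member $D$ at $y$. The feasible point $y\tr D$ lies inside $C\cup R$, so it contains $C$. Thus $D\supseteq C-R\neq\emptyset$, and resistance implies that $D$ does not depend on $A$. Writing $y\tr D=C\cup P^\star$, we get $P^\star\in\mathcal{A}$ and
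\[
P\cap A\subseteq P^\star\subseteq P\cup A\qquad\text{for all }A\in\mathcal{A}.
\]
Taking $A=\emptyset$ gives $P^\star\subseteq P$. If $P$ is a subset of some $A\in\mathcal{A}$, it follows that $P^\star=P$, so $\mathcal{A}$ is closed under taking subsets. In particular, $P^\star\cap J_i=\emptyset$. Taking $A=\{c\}$ for each $c\in P-J_i$ now gives $P^\star=P-J_i$. This proves {\bf (3)}.

For $P=R-C$, we get the member $D=(C_i-R)\cup(J_i\cap R)$ at $R$. Different indices $i$ give different members, as $R\tr D$ contains $C_i$ and no other $C_j$. For any member $D'$ at $R$, the point $R\tr D'$ contains some $C_i$, so $D'\supseteq C_i-R$. Hence $D'$ is one of the members just found, proving {\bf (1)}. Applying (1) to a singleton $R$ gives {\bf (2)}.

Finally, by (1), a coordinate joins $i$ exactly when it belongs to the $i$th member after it has been flipped. So {\bf (4)} and {\bf (5)} follow by applying (1) to $R-\{c\}$ and to $R\cup\{d\}$, respectively.
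\end{proof}

\begin{RE}\label{easy}
Let $x$ be infeasible. Then the following statements hold:
\begin{enumerate}
\item If $x\tr Y$ is feasible and $Y$ contains exactly one member $C$, then $x\tr Y'$ is feasible whenever $C\subseteq Y'\subseteq Y$.
\item If $Y$ contains exactly two members, then $Y$ has a partition $P_1,P_2$ with $x\tr P_1,x\tr P_2\in S$.
\item The points of $S$ do not agree on a coordinate if, and only if, there are at least two members at $x$.
\end{enumerate}
\end{RE}
\begin{proof}
{\bf (1)} Apply Lemma~\ref{move}~(3) to $Y-C$ and its subsets.
{\bf (2)} Add each remaining coordinate of $Y$ to one of the two members that it does not join.
{\bf (3)} If there is at most one member, then $S$ is empty or its points agree on the coordinates of that member. Conversely, suppose there are two members, and take $c\in[n]$. Some member avoids $c$, so some feasible point agrees with $x$ on $c$. Moreover, either $c$ lies in a member, or it can be added to a member that it does not join. So some feasible point differs from $x$ on $c$.
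\end{proof}

\section{Antipodal points}\label{sec:antipodal}

In this section, we prove Theorem~\ref{half}. We first give a criterion for the existence of feasible antipodal points, and then describe the infeasible points at which the criterion is about to apply.

\subsection{The capture digraph}

Let $x$ be infeasible. We say that $i$ \emph{captures} $j$, and write $i\to j$, if $C_j\subseteq J_i$. This defines a loopless digraph on $[t]$. By Lemma~\ref{move}~(2), all in-degrees are at most one. If $C_j$ is a singleton, then $j$ has in-degree zero, and we call $j$ a \emph{singleton} as well. A \emph{sink} is a vertex that captures nothing. An arc $p\to q$ is a \emph{hinge} if $C_p=\{g\}$, $C_q=\{a,b\}$, and $g$ joins $q$ at $x\tr a$.

\begin{LE}\label{criterion}
Let $i,j\in[t]$ be distinct. Suppose that every other vertex, except possibly the two ends of one hinge disjoint from $\{i,j\}$, is a non-singleton captured by neither $i$ nor $j$. Then $S$ contains antipodal points.
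\end{LE}
\begin{proof}
The sets $C_i\cup J_j$ and $C_j\cup J_i$ are disjoint. Extend them to a partition $P,Q$ of $[n]$, in this order, so that every other non-exceptional member meets both parts. This is possible because these members are disjoint, have size at least two, and lie in neither of the disjoint sets $J_i,J_j$. If there is an exceptional hinge, put $a,g$ in $P$ and $b$ in $Q$. None of these three coordinates lies in $J_i\cup J_j$.

The set $Q-C_j$ is free at $x$ and avoids $J_j$, so $x\tr Q\in S$ by Lemma~\ref{move}~(3). Without a hinge, the same argument gives $x\tr P\in S$. With a hinge, we work at $x\tr a$, where its two members become $\{g,a\}$ and $\{b\}$ and the others are unchanged. The set $P-C_i-\{a\}$ is free there. None of its coordinates joins $i$ there, by the definition of a hinge for $g$ and by Lemma~\ref{move}~(5) for the rest. So again $x\tr P\in S$. The two points are antipodal.
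\end{proof}

\begin{LE}\label{cycle}
Let $Z$ be a directed cycle of length at least three in the digraph at $x$. Let $F$ consist of one coordinate $f_i\in C_i$ for each vertex $i$ of $Z$. Then $F$ is free, the singletons at $x\tr F$ are those at $x$, and the digraph at $x\tr F$ is obtained by deleting the arcs of $Z$.
\end{LE}
\begin{proof}
Write the arcs of $Z$ as $i\to i+1$. Captured members have size at least two, so $F$ is free. At $x\tr F$, the $i$th member is $(C_i-\{f_i\})\cup\{f_{i+1}\}$. The members outside $Z$ are unchanged, and by Lemma~\ref{move}~(5) they are captured as before.

By Lemma~\ref{move}~(4), $f_{i+1}$ now joins $i+1$. Take $d\in C_i-\{f_i\}$. The set $\{f_{i+1},d\}$ is free at $x$, and $(F-\{f_{i+1}\})\cup\{d\}$ is free at $x\tr f_{i+1}$. Two applications of Lemma~\ref{move}~(5) show that $d$ still joins $i-1$ at $x\tr F$. As $i-1\neq i+1$, the vertex $i$ is no longer captured.
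\end{proof}

\begin{RE}\label{hinge}
Let $p\to q$ be a hinge at $x$. Let $F$ be a free set disjoint from $C_p\cup C_q\cup J_p\cup J_q$. Then $p\to q$ is a hinge at $x\tr F$.
\end{RE}
\begin{proof}
The two members do not change. Apply Lemma~\ref{move}~(5) to $a$ and $b$ at $x$, and to $g$ at $x\tr a$.
\end{proof}

\subsection{Points with at most two singletons}

A \emph{component} is a connected component of the subgraph of the hypercube induced by the infeasible points.

\begin{PR}\label{few}
Let $S$ be resistant and non-polar. Let $K$ be a component containing a point with at most two singletons. Then the antipode of every point of $K$ is feasible.
\end{PR}
\begin{proof}
By Remark~\ref{easy}, there are at least three members at every infeasible point. Since $S$ is non-polar, the hypothesis of Lemma~\ref{criterion} never holds.

Call $x\in K$ \emph{extremal} if it minimizes the number of singletons and, subject to that, the number of vertices of its digraph that are reachable from the singletons. Let $x$ be extremal. It has at most two singletons.

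\setcounter{claim_nb}{0}
\begin{CLM}
If $a$ joins a singleton, then $a$ lies in a member of size two.
\end{CLM}
\begin{cproof}
Otherwise $x\tr a$ has fewer singletons than $x$, by Lemma~\ref{move}~(1).
\end{cproof}

\begin{CLM}
Suppose that a singleton $p$ captures $q$. Then $p\to q$ is a hinge, $p$ captures nothing else, and $q$ is a sink. Moreover, for each $a\in C_q$, the point $x\tr a$ is extremal, and its digraph is obtained by reversing this arc.
\end{CLM}
\begin{cproof}
By Claim~1, we may write $C_p=\{g\}$ and $C_q=\{a,b\}$. At $x\tr a$ these members become $\{g,a\}$ and $\{b\}$, so the number of singletons is unchanged. All other members are unchanged and are captured as before. Since $a$ now joins $q$, only $q$ can capture $p$. Thus the arc $p\to q$ is either deleted or reversed. If it were deleted, fewer vertices would be reachable from the singletons. So it is reversed, $g$ joins $q$ at $x\tr a$, and $x\tr a$ is extremal.

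Suppose that $p$ also captures $r\neq q$, and take $a'\in C_r$. By the same argument, $g$ joins $r$ at $x\tr a'$. The set $\{a',g\}$ is free at $x\tr a$, and $\{a,g\}$ is free at $x\tr a'$. So $g$ joins both $q$ and $r$ at $x\tr\{a,a'\}$, contradicting Lemma~\ref{move}~(2). Hence $p$ captures only $q$. Applying this to the singleton $q$ at $x\tr a$ shows that $q$ is a sink at $x$.
\end{cproof}

\begin{CLM}
There is a singleton at $x$.
\end{CLM}
\begin{cproof}
Suppose not. By Lemma~\ref{criterion}, there is at most one sink. Since in-degrees are at most one, the vertices reachable from a vertex that lies on no cycle form an out-tree. Consequently, distinct arcs leaving a cycle lead to distinct sinks.

If some cycle has length at least three, then at most one arc leaves it. Lemma~\ref{cycle} then yields a point with two sinks and no singletons, contrary to Lemma~\ref{criterion}. If there is no cycle, then the digraph is a directed path, and Lemma~\ref{criterion} applies to its last two vertices.

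So there is a cycle $\{i,i'\}$ of length two. By Lemma~\ref{criterion}, some arc leaves it, say $i\to j$, and this is the only such arc. The vertices reachable from $j$ form a directed path. If this path has two or more vertices, then Lemma~\ref{criterion} applies to the last two. Hence $j$ is a sink. Take $a\in C_j$. At $x\tr a$, the $i$th member is $C_i\cup\{a\}$, where $a$ joins $j$ and the coordinates of $C_i$ join $i'$. So $i$ is not captured there. Therefore Lemma~\ref{criterion} applies to $i',j$ at $x\tr a$, a contradiction.
\end{cproof}

If two singletons are sinks, then Lemma~\ref{criterion} applies to them. If no singleton is a sink, then by Claims~2 and~3 it applies to the two ends of a hinge, with the other hinge, if any, as the exception. Hence exactly one singleton is a sink. Denote its member by $\{e\}$. There is at most one further singleton, and if it exists it is the tail of a hinge. Let $\Gamma$ be the set of vertices other than the singletons and the head of this hinge.

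\begin{CLM}
$\Gamma$ is a disjoint union of cycles of length two. Moreover, a coordinate lying in no member joins nothing.
\end{CLM}
\begin{cproof}
No vertex of $\Gamma$ is a sink, or else Lemma~\ref{criterion} would apply to it and $\{e\}$. Arcs with tail in $\Gamma$ have their head in $\Gamma$, so $\Gamma$ is a disjoint union of cycles. If one of them has length at least three, then Lemma~\ref{cycle} creates a sink in $\Gamma$. The hinge survives by Remark~\ref{hinge}, so we again contradict Lemma~\ref{criterion}.

Suppose that $a$ lies in no member and joins $i$. By Claim~1, $i$ is not a singleton. So $i$ is captured by some $i'$, which captures nothing else. At $x\tr a$, the $i$th member contains $a$, and $a$ joins nothing there. Thus $i'$ becomes a sink. Now Lemma~\ref{criterion} applies to $i'$ and $\{e\}$: either $i'$ is the other singleton, or the hinge, if there is one, survives by Remark~\ref{hinge}. This is a contradiction.
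\end{cproof}

The members other than $\{e\}$ therefore come in pairs $C,C'$, one pair for each cycle of $\Gamma$ and one for the hinge. Call each union $B=C\cup C'$ a \emph{block}. Call $A\subseteq[n]-\{e\}$ \emph{admissible} if $A\cap B\notin\{C,C'\}$ for every block $B$.

\begin{CLM}
If $A$ is admissible, then $x\tr A$ is a point of $K$. Its members are $\{e\}$ together with the sets $(A\cap B)\tr C$ and $(A\cap B)\tr C'$, over all blocks $B$.
\end{CLM}
\begin{cproof}
The block of the hinge, if there is one, has six admissible subsets, and they form a hexagon in the hypercube. By Claim~2, as we walk around this hexagon from $x$, every point is extremal, has the stated members, and has the same blocks. After replacing $x$ by one of these points, we may assume that $A$ avoids this block. In every other block, $|C|,|C'|\geq2$.

We use induction on $|A|$. If $|A|\leq1$, the statement follows from Claim~4 and Lemma~\ref{move}~(1). Let $|A|\geq2$. We find distinct $a,b\in A$ such that $A-\{a\}$, $A-\{b\}$ and $A-\{a,b\}$ are admissible.
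\begin{itemize}
\item Suppose that $A$ lies inside one block $C\cup C'$. If $A$ contains both $C$ and $C'$, take one coordinate from each. If it contains just one of them, take two coordinates from that one. Otherwise take any two.
\item Suppose that $A$ lies inside no block. Take $a,b$ not in a common block, choosing each from $C$ or $C'$ whenever $A$ contains that member of its block.
\end{itemize}

By induction, the members at $y:=x\tr(A-\{a,b\})$, at $y\tr a$ and at $y\tr b$ are as stated. Thus each of $a,b$ joins, at $y$, the other member of its block if it has a block, and nothing otherwise. As $A$ is admissible too, $\{a,b\}$ is free at $y$. Lemma~\ref{move}~(1) now gives the stated members at $y\tr\{a,b\}=x\tr A$.
\end{cproof}

By Claim~5, every infeasible neighbour of a point $x\tr A$, with $A$ admissible, is again of this form. So these points make up all of $K$. If $A$ is admissible, then so is $A':=[n]-\{e\}-A$. Since $\{e\}$ is a member at $x\tr A'$, the point $x\tr A'\tr e$ is feasible, and it is the antipode of $x\tr A$.
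\end{proof}

\subsection{Proof of Theorem~\ref{half}}

\begin{proof}[Proof of Theorem~\ref{half}]
As $S$ is non-polar, no antipodal pair lies in $S$. Suppose for a contradiction that $x$ and $\bar x$ are both infeasible. By Proposition~\ref{few}, there are three singleton members $\{a_1\},\{a_2\},\{a_3\}$ at $x$ and three singleton members $\{b_1\},\{b_2\},\{b_3\}$ at $\bar x$. No singleton is a member at both points, since flipping it would give feasible antipodal points.

For each of the nine pairs $(a_i,b_j)$, one of the antipodal points $x\tr\{a_i,b_j\}$ and $\bar x\tr\{a_i,b_j\}$ is infeasible. So either $b_j$ joins $\{a_i\}$ at $x$, or $a_i$ joins $\{b_j\}$ at $\bar x$. By Lemma~\ref{move}~(2), each alternative holds for at most three pairs, a contradiction.
\end{proof}

\section{Embedding a projective geometry}\label{sec:embed}

In this section, we solve the packing problems of value two. In the language of~\cite{ACHL}, $\cuboid{S}$ embeds $PG(0,2)$ when $S$ contains antipodal points. It embeds $PG(1,2)$ when $S$ contains four points $x\tr P_1$, $x\tr P_2$, $x\tr P_3$, $\bar x$, where $P_1,P_2,P_3$ partition $[n]$ into nonempty sets. Every coordinate takes each value on exactly two of these four points.

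\begin{PR}\label{PG}
Let $S\subseteq\{0,1\}^n$ be resistant and non-polar, and let $x$ be infeasible. Then $\bar x$ is feasible, and $[n]$ has a partition $P_1,P_2,P_3$ with $x\tr P_i\in S$ for each $i$. In particular, $\cuboid{S}$ embeds $PG(1,2)$.
\end{PR}
\begin{proof}
We may assume that $x=\emptyset$. By Theorem~\ref{half}, $\bar x\in S$. By Remark~\ref{easy}, there are at least three members at $x$. Let $P_1$ be one of them, and let $S'$ be the restriction of $S$ to the subsets of $[n]-P_1$.

At least two members survive in $S'$, so its points do not agree on a coordinate, by Remark~\ref{easy}~(3). The points $\emptyset$ and $[n]-P_1$ are antipodal in the hypercube of $S'$. Both are infeasible, the second because $P_1\in S$ and $S$ is non-polar. So $S'$ is polar by Theorem~\ref{half}, and therefore it has antipodal points $P_2,P_3$.
\end{proof}

\section{Arbitrary weights}\label{sec:weights}

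In this section, we prove Theorems~\ref{main} and~\ref{halfint}. The first step is a weighted analogue of passing to a tangled deletion minor in~\cite{ACHL}. It holds for all cuboids.

\begin{RE}\label{tangled}
Let $S\neq\emptyset$ and $w\in\mathbb{Z}_+^{2n}$, and let $k:=\tau_w$ in $\cuboid{S}$. Then there is an integral vector $u$ with $\mathbf{0}\leq u\leq w$, $\tau_u=k$, and $u_{2c-1}+u_{2c}=k$ for all $c\in[n]$.
\end{RE}
\begin{proof}
Choose $u$ minimal subject to $\mathbf{0}\leq u\leq w$ and $\tau_u=k$. Then every element of positive weight lies in a cover of weight $k$. Since $\{2c-1,2c\}$ is a cover, its weight is at least $k$. If one of its elements has weight zero, then the other has weight at most $k$, and we are done.

Otherwise, take covers $B\ni 2c-1$ and $B'\ni 2c$ of weight $k$. Every member contains exactly one of $2c-1,2c$, so $(B-\{2c-1\})\cup(B'-\{2c\})$ is a cover. Hence $k\leq 2k-u_{2c-1}-u_{2c}$, as required.
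\end{proof}

Given such a vector $u$, a \emph{$u$-list} is a list of $k$ points of $\{0,1\}^n$, feasible or not, in which each coordinate $c$ belongs to exactly $u_{2c-1}$ points. Clearly $u$-lists exist. The feasible points of a $u$-list form an integral $w$-packing.

\begin{PR}\label{exchange}
Let $S$ be nonempty and resistant, and take a $u$-list with as few infeasible points as possible. Then it has at most one infeasible point. If it has one, say $x$, then it also has a feasible point $y$ such that the restriction of $S$ to the smallest subcube containing $x$ and $y$ is non-polar.
\end{PR}
\begin{proof}
Suppose that the list has $b\geq1$ infeasible points. After complementing coordinates, we may assume that one of them is $\emptyset$. Let $C_1,\ldots,C_t$ be the members at $\emptyset$, and let $m_c$ be the number of points of the list that contain $c$. Let $U$ be the union of the infeasible points. Replace these points by the sets $L_1\supseteq\cdots\supseteq L_b$, where $L_j$ consists of the coordinates lying in at least $j$ of them. This gives another $u$-list, with $L_1=U$ and $L_b=\emptyset$.

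\setcounter{claim_nb}{0}
\begin{CLM}
$U$ is free at $\emptyset$. In particular, $L_1,\ldots,L_b$ are infeasible.
\end{CLM}
\begin{cproof}
If $C_i\subseteq U$, then $b\geq 2$. Replacing $L_1,L_b$ by $U-C_i,C_i$ leaves fewer than $b$ infeasible points, a contradiction.
\end{cproof}

\begin{CLM}
Some feasible point of the list contains at least two members.
\end{CLM}
\begin{cproof}
Suppose that each feasible point of the list contains exactly one member, and let $k_i$ of them contain $C_i$. Then $\sum_i k_i=k-b<k$. For each $i$, choose $c_i\in C_i-U$ with $m_{c_i}$ minimum. Every point of $S$ contains some $c_i$, so $\{2c_i-1:i\in[t]\}$ is a cover, and thus $\sum_i m_{c_i}\geq k$. Hence there is an index $i$ such that $m_c>k_i$ for all $c\in C_i-U$.

Each such coordinate $c$ lies in a feasible point of the list whose member is not $C_i$. Move $c$ from that point to $L_b$. If $b\geq2$, also move the coordinates of $C_i\cap U$ from $L_1$ to $L_b$. The feasible points keep their members, so they stay feasible by Remark~\ref{easy}~(1). The point $L_b$ becomes $C_i$, which is feasible. This contradicts the choice of the list.
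\end{cproof}

Let $y$ be a feasible point of the list containing two members, say $C_1$ and $C_2$.

\begin{CLM}
$b=1$.
\end{CLM}
\begin{cproof}
Suppose that $b\geq2$. Partition the free set $(U\cap y)-(C_1\cup C_2)$ into $R_1,R_2$ with $R_i\cap J_i=\emptyset$. By Lemma~\ref{move}~(3), the sets $P_i:=C_i\cup R_i$ are feasible. They are disjoint subsets of $y$, and their union contains $U\cap y$. So $\chi_U+\chi_y-\chi_{P_1}-\chi_{P_2}$ is the incidence vector of a set $P_3$. Replacing $L_1,L_b,y$ by $P_1,P_2,P_3$ lowers the number of infeasible points, a contradiction.
\end{cproof}

Consider the restriction of $S$ to the subsets of $y$. Its points do not agree on a coordinate, by Remark~\ref{easy}~(3). It has no antipodal points either, because they could replace $\emptyset$ and $y$ in the list. Hence it is non-polar.
\end{proof}

The two remaining theorems now follow.

\begin{proof}[Proof of Theorem~\ref{main}]
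$(1)\Rightarrow(2)$ is immediate, as large integers can play the role of $\infty$.

$(2)\Rightarrow(3)$ The cuboid of a restriction of $S$ is a minor of $\cuboid{S}$. The cuboid of a non-polar set has no cover of size one and no two disjoint members, so it violates the packing property.

$(3)\Rightarrow(1)$ Given $w$, choose $u$ as in Remark~\ref{tangled}. By Proposition~\ref{exchange}, some $u$-list consists of feasible points only. It is an integral $w$-packing of value $\tau_w$.

$(3)\Leftrightarrow(4)$ The sets listed in (4) are non-polar. Conversely, if $S$ is not strictly polar, then it has a strictly non-polar restriction. This restriction is resistant, so it contains half of its hypercube by Theorem~\ref{half}. By Theorem~\ref{ACL}, it is isomorphic to one of the listed sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{halfint}]
Let $k:=\tau_w$, choose $u$ as in Remark~\ref{tangled}, and take the list of Proposition~\ref{exchange}. Its feasible points give an integral $w$-packing of value at least $k-1$. If all $k$ points are feasible, we are done.

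Otherwise, let $x,y$ be as in that proposition. Applying Proposition~\ref{PG} to the subcube that they span, we obtain four feasible points whose incidence vectors sum to $2(\chi_x+\chi_y)$. Give weight $\frac12$ to each of these four points, and weight $1$ to each of the other $k-2$ points of the list. This is the required $w$-packing of value $k$.
\end{proof}

\end{document}
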